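\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{\mathrm d}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spr}{spr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Large deviations for the numerical radius]{Large deviations for the numerical radius of Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

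\begin{abstract}
Let $w(A)=\max_{\|x\|_2=1}|x^*Ax|$ be the numerical radius of a matrix $A$, and let $G_n$ be a complex Ginibre matrix, normalized so that $w(G_n)\to\sqrt2$. We prove that $\Pro[w(G_n)\le t]=\exp(-(\mathscr I(t)+o(1))n^2)$ for $0<t<\sqrt2$ and express $\mathscr I$ through elliptic integrals. At $t=\sqrt2$ the rate function vanishes to order $11/4$, in contrast to the third order transition of the largest eigenvalue of a Hermitian Gaussian matrix. We also obtain a product formula, valid in every dimension, for the volume of the unit ball of the numerical radius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

The numerical radius of a complex $(n\times n)$-matrix $A$ is
\[
w(A):=\max_{\|x\|_2=1}|x^*Ax|=\max_{|z|=1}\lambda_{\max}(\Re(zA)),\qquad \Re A:=\tfrac12(A+A^*).
\]
It is a norm, it satisfies $\frac12\|A\|\le w(A)\le\|A\|$ for the operator norm $\|\cdot\|$, and it is one of the standard tools for controlling powers and functions of non-normal matrices.

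Let $G_n$ have independent centered complex Gaussian entries of variance $1/n$. Collins, Gawron, Litvak and \.Zyczkowski \cite{CGLZ} showed that $w(G_n)\to\sqrt2$ almost surely and gave deviation inequalities. Bao and Cipolloni \cite{BC} identified the second order term, which has size $(\log n/n)^{2/3}$, and Byun and Park \cite{BP} studied the numerical ranges of elliptic and non-Hermitian Wishart matrices. These works concern the typical behavior. Here we ask how likely it is that $w(G_n)$ stays below a fixed level $t<\sqrt2$.

For extreme eigenvalues this is a classical question. For Hermitian Gaussian matrices the lower tail at speed $n^2$ follows from the large deviations principle of Ben Arous and Guionnet \cite{BAG}, and it was computed by Ben Arous, Dembo and Guionnet \cite{BADG} and by Dean and Majumdar \cite{DM}. The rate function vanishes cubically at the edge, see the survey \cite{MS}. For the spectral radius and the rightmost eigenvalue of $G_n$ we refer to \cite{BAZ,WZ} and to the recent preprint \cite{Half}. In all these cases the event depends only on the spectrum of one matrix, so that the task is to solve an equilibrium problem for a Coulomb gas.

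The numerical radius is a function neither of the eigenvalues nor of the singular values. The event $w(G_n)\le t$ imposes a hard wall on all the non-commuting matrices $\cos\theta\,X+\sin\theta\,Y$ at once, where $X$ and $Y$ are independent Hermitian Gaussian matrices. Keeping a single direction $\theta$, the small deviation bound of Ledoux and Rider \cite{LR} gives $\Pro[w(G_n)\le\sqrt2-\eps]\le Ke^{-n^2\eps^3/K}$ with an absolute constant $K$. To our knowledge, neither the value of the exponential rate nor its existence was known. The same obstacle arises for volumes. The volume of the unit ball of a unitarily invariant norm is an integral over singular values \cite{SR}, which for the operator norm was evaluated by Hua \cite{Hua}. No such reduction applies to $w$.

In this paper we solve both problems for complex matrices. It turns out that the bound coming from a single direction does not have the right order as $\eps\downarrow0$.

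\subsection{Results for Ginibre matrices}

For $c>0$ consider the potential
\[
V_c(u):=\frac{1-u}{4(1+u)}-c^2u^2-cu,\qquad u\in(-1,1],
\]
and let $E_c$ be the unique real number for which
\begin{equation}\label{eq:rho}
\rho_c(u):=\frac1\pi\sqrt{\frac{(E_c-V_c(u))_+}{1-u^2}}
\end{equation}
is a probability density on $(-1,1)$. Put
\begin{equation}\label{eq:rate}
\mathscr D(c):=\int_{-1}^1\Big(\frac1{c(1+u)}-(1-u)\Big)\rho_c(u)\,\dd u,
\qquad
\mathscr I(t):=\int_{t^2}^2\mathscr D(c)\,\dd c .
\end{equation}
Since $(1+u)(E_c-V_c(u))$ is a cubic polynomial, $\mathscr D(c)$ is an elliptic integral. The number $E_c$ depends continuously on $c$, and the support of $\rho_c$ stays away from $-1$ locally uniformly in $c$. Hence $\mathscr D$ is continuous.

\begin{thm}\label{thm:main}
For every $0<t\le\sqrt2$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\Pro[w(G_n)\le t]=-\mathscr I(t).
\]
\end{thm}

The next theorem describes the rate function at the two ends of its range.

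\begin{thm}\label{thm:ends}
\textup{(a)} As $t\uparrow\sqrt2$,
\[
\mathscr I(t)=(\kappa+o(1))\,(2-t^2)^{11/4},
\]
where $\kappa>0$ is the constant in \eqref{eq:kappa}. In particular, $\mathscr I(t)>0$ for all $t<\sqrt2$.

\textup{(b)} As $t\downarrow0$,
\[
\mathscr I(t)=-2\log t-\tfrac32-6\log2+\tfrac92\log3+O(t^2).
\]
\end{thm}

\begin{rmk}
The exponent $11/4$ has a heuristic explanation, which is not used below. Lowering $\lambda_{\max}(\Re(e^{i\theta}G_n))$ by $\eps$ for one $\theta$ costs about $n^2\eps^3$. One expects directions at angular distance $\eps^{1/4}$ to be roughly independent, so that this price is paid $\eps^{-1/4}$ times. For $\eps=n^{-2/3}$ this distance is the decorrelation scale $n^{-1/6}$ found in \cite{BC}.
\end{rmk}

The function $\mathscr D$ also appears in a conditional law of large numbers.

\begin{cor}\label{cor:LLN}
Let $0<t<\sqrt2$. Conditionally on $w(G_n)\le t$, the quantity $\frac1n\Tr G_n^*G_n$ converges in probability to $1-t^2\mathscr D(t^2)$.
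\end{cor}

\subsection{Results for the unit ball}

We equip the space $\Mat_n$ of complex $(n\times n)$-matrices with the Lebesgue measure of $\C^{n^2}=\R^{2n^2}$ and write $\W_n:=\{A\in\Mat_n:w(A)\le1\}$.

\begin{thm}\label{thm:volume}
For every $n\ge1$,
\[
\vol(\W_n)=\pi^{n^2}\prod_{k=0}^{n-1}\Bigg[\frac{(n+k)!}{(2n+k)!}\sum_{j=-k}^{k}\binom{2n}{n+j}\Bigg].
\]
\end{thm}

For example, $\vol(\W_1)=\pi$ and $\vol(\W_2)=7\pi^4/20$. The unit ball $\mathbb B_n$ of the operator norm satisfies $\mathbb B_n\subseteq\W_n\subseteq2\mathbb B_n$, and we can now locate $\W_n$ between these two bodies in terms of volume.

\begin{cor}\label{cor:ratio}
As $n\to\infty$,
\[
\log\vol(\W_n)=n^2\Big(\log\frac\pi n+\frac32+6\log2-\frac92\log3\Big)+O(n\log n).
\]
Consequently, $(\vol(\W_n)/\vol(\mathbb B_n))^{1/(2n^2)}\to16\cdot3^{-9/4}\approx1.351$.
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec:tools} lists the known results we use. Section \ref{sec:rep} contains a representation of the uniform distribution on $\W_n$ and an outline of the proof of Theorem \ref{thm:main}, whose three steps occupy Sections \ref{sec:step1}--\ref{sec:step3}. Theorem \ref{thm:volume} and the two corollaries are proved in Section \ref{sec:volume}, and Theorem \ref{thm:ends} in Section \ref{sec:ends}.

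\section{Background material}\label{sec:tools}

We write $\spr(S)$ for the spectral radius of $S$ and $\Delta(\lambda):=\prod_{i<j}(\lambda_j-\lambda_i)$. The first tool is the matrix Fej\'er--Riesz theorem in degree one, see \cite{DR}.

\begin{proposition}\label{prop:FR}
If $F(z)=F_0+zF_1+\bar zF_1^*$ is positive definite for all $|z|=1$, then $F(z)=(P+zQ)^*(P+zQ)$ for $|z|=1$, where $P+zQ$ is invertible for all $|z|\le1$. The pair $(P,Q)$ is unique if $P$ is required to be positive definite.
\end{proposition}

Next, we recall two integration formulas. The first comes from the Schur decomposition \cite[Chapter 6]{HKPV}. If $f\ge0$ is invariant under unitary conjugation, then
\begin{equation}\label{eq:schur}
\int_{\Mat_n}f(S)\,\dd S=a_n\int\!\!\int f(\operatorname{diag}(\lambda)+T)\,|\Delta(\lambda)|^2\,\dd\lambda\,\dd T ,
\end{equation}
where $\lambda\in\C^n$, the matrix $T$ is strictly upper triangular, and $a_n$ depends only on $n$. The second is the formula of Harish-Chandra \cite{HC} and Itzykson and Zuber \cite{IZ}. If $X$ is Hermitian with distinct eigenvalues $u_1,\dots,u_n$, $U$ is Haar unitary and $\tau>0$, then
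\begin{equation}\label{eq:HCIZ}
\E\,e^{\tau\Tr(XUXU^*)}=\Big(\prod_{k=0}^{n-1}k!\Big)\,\tau^{-n(n-1)/2}\,\frac{\det(e^{\tau u_iu_j})_{i,j=1}^n}{\Delta(u)^2}.
\end{equation}

Finally, we need the oscillation theorem of Kellogg, Gantmacher and Krein, see \cite{Pinkus}. A kernel $K$ is strictly totally positive if $\det(K(u_i,v_j))_{i,j\le m}>0$ whenever $u_1<\dots<u_m$ and $v_1<\dots<v_m$. The standard example is $e^{\tau uv}$ with $\tau>0$.

\begin{proposition}\label{prop:osc}
Let $K$ be a continuous, symmetric and strictly totally positive kernel on a compact interval. Then the non-zero eigenvalues of the associated integral operator are positive and simple. If they are listed as $\gamma_0>\gamma_1>\cdots$, the eigenfunction belonging to $\gamma_k$ has exactly $k$ sign changes.
\end{proposition}

By a monotone change of variable, this remains true if Lebesgue measure is multiplied by a bounded continuous weight that is positive inside the interval.

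\section{Distributional representation and strategy of the proof}\label{sec:rep}

\subsection{Distributional representation}

For $S\in\Mat_n$ with eigenvalues $\lambda_1,\dots,\lambda_n$ we define
\[
R:=(I+S^*S)^{-1/2},\qquad \Phi(S):=2RSR,\qquad J(S):=\prod_{i,j=1}^n(1-\lambda_i\bar\lambda_j).
\]
Part (a) of the next proposition is a version of Ando's description \cite{Ando} of the matrices with numerical radius at most one. Together with part (b) it shows that $\Phi(S)$ is uniformly distributed on $\W_n$ if $S$ has density proportional to $\det(I+S^*S)^{-3n}J(S)$ on $\{\spr(S)<1\}$.

\begin{proposition}\label{prop:rep}
\textup{(a)} We have $\Phi(\Mat_n)\subseteq\W_n$, and $\Phi$ maps $\{\spr(S)<1\}$ bijectively onto $\{w(A)<1\}$.

\textup{(b)} The real Jacobian of $\Phi$ at $S$ equals $4^{n^2}\det(I+S^*S)^{-3n}J(S)$.

\textup{(c)} Almost every $A\in\Mat_n$ has at most $4^n$ preimages under $\Phi$.
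\end{proposition}

\begin{proof}
(a) We have $w(A)\le1$ if and only if $I+\Re(zA)\ge0$ for all $|z|=1$, and $w(A)<1$ if and only if these matrices are positive definite. For $|z|=1$,
\begin{equation}\label{eq:factor}
I+\Re(z\Phi(S))=R(I+zS)^*(I+zS)R .
\end{equation}
Hence $w(\Phi(S))\le1$, with strict inequality if $\spr(S)<1$. Conversely, let $w(A)<1$ and factorize $I+\Re(zA)$ as in Proposition \ref{prop:FR}, with $P>0$. Then $S:=QP^{-1}$ has $\spr(S)<1$. Comparing coefficients gives $P(I+S^*S)P=I$ and $A=2PSP$, so that $P=R$ and $A=\Phi(S)$. Uniqueness of $S$ follows from \eqref{eq:factor} and the uniqueness of $(P,Q)$.

(b) Consider the map $\Psi(P,S):=(H,A):=(P(I+S^*S)P,\,PSP)$, where $P$ is positive definite and $H$ is Hermitian. We compute its Jacobian at the point $(R,S)$ in two ways.

For a tangent vector $(\dot P,\dot S)$ put $X:=\dot PR^{-1}$ and $Y:=X+X^*$. The linear map $\ell:\dot P\mapsto Y$ is invertible on the Hermitian matrices. The matrices $\hat H:=R^{-1}\dot HR^{-1}$ and $\hat A:=R^{-1}\dot AR^{-1}$ are
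\[
\hat H=X^*(I+S^*S)+(I+S^*S)X+\dot S^*S+S^*\dot S,\qquad \hat A=X^*S+SX+\dot S,
\]
and therefore
\[
\hat H-\hat A^*S-S^*\hat A=Y-S^*YS .
\]
Thus $(\dot P,\dot S)\mapsto(\hat H-\hat A^*S-S^*\hat A,\hat A)$ is block triangular. The map $Y\mapsto Y-S^*YS$ has determinant $J(S)$, as one sees by complexifying. Multiplication by $R$ on both sides has real determinant $(\det R)^{2n}$ on the Hermitian matrices and $(\det R)^{4n}$ on $\Mat_n$. Hence $\det\dd\Psi=(\det R)^{6n}J(S)\det\ell$.

On the other hand, $\partial H/\partial P=\ell$ at $(R,S)$. The level set $\{H=I\}$ is the graph of $S\mapsto R$, and on this graph $A=\Phi(S)/2$. By the Schur complement formula, $\det\dd\Psi=\det\ell\cdot\det\dd(\Phi/2)$. Comparing the two expressions proves (b).

(c) Let $F(z):=I+zA/2+z^{-1}A^*/2$. For almost every $A$, the matrix $A$ is invertible and the polynomial $\det(zF(z))$ has $2n$ simple non-zero roots. Indeed, this fails only on the zero set of a polynomial in the real and imaginary parts of the entries, and it holds for diagonal $A$ with distinct entries in $(0,1)$.

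Fix such an $A$, suppose that $\Phi(S)=A$, and put $M:=R^{-1}SR$. Then $A=2R^2M$ and
\[
F(z)=R(I+z^{-1}S^*)R\,(I+zM).
\]
So the eigenvalues of $M$ are the numbers $-1/z$ for $n$ of the $2n$ roots $z$, and the corresponding eigenspaces are the lines $\ker F(z)$. Thus $M$ is determined by a choice of $n$ roots. In turn, $M$ determines $R^2=AM^{-1}/2$ and $S=RMR^{-1}$.
\end{proof}

\subsection{Strategy of the proof}

For $c>0$ define
\[
Z_n(c):=\int_{\W_n}e^{-nc\Tr A^*A}\,\dd A,\qquad
g_c(S):=\det(I+S^*S)^{-3n}e^{-nc\Tr\Phi(S)^*\Phi(S)} .
\]
By scaling and Proposition \ref{prop:rep},
\begin{equation}\label{eq:PZ}
\Pro[w(G_n)\le\sqrt c\,]=\Big(\frac{nc}\pi\Big)^{n^2}Z_n(c),\qquad
Z_n(c)=4^{n^2}\int_{\spr(S)<1}J(S)g_c(S)\,\dd S .
\end{equation}
For later use, put $B:=(I+S^*S)^{-1}$ and $B':=(I+SS^*)^{-1}$. Since $SBS^*=I-B'$,
\begin{equation}\label{eq:trace}
\Tr\Phi(S)^*\Phi(S)=4\Tr\big(B(I-B')\big).
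\end{equation}

\medskip\noindent\textbf{Step 1:} We show that at speed $n^2$ both the factor $J$ and the constraint $\spr(S)<1$ can be dropped. That is, $Z_n(c)$ can be replaced by
\[
\widetilde Z_n(c):=4^{n^2}\int_{\Mat_n}g_c(S)\,\dd S .
\]

\noindent\textbf{Step 2:} We express $\widetilde Z_n(c)$ through the $n$ largest eigenvalues of an integral operator. This operator commutes with a differential operator of second order.

\medskip\noindent\textbf{Step 3:} We show that the mean density of the first $n$ eigenfunctions converges to $\rho_c$. This identifies the derivative of the rate with respect to $c$.

\section{Step 1 -- Removing the Jacobian and the constraint}\label{sec:step1}

\begin{proposition}\label{prop:step1}
For every $c>0$ there is a constant $K$ such that, for all $n$,
\[
e^{-Kn^{19/10}}\,\widetilde Z_n(c)\le Z_n(c)\le\widetilde Z_n(c).
\]
\end{proposition}

The upper bound follows from \eqref{eq:PZ}, because
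\[
\log J(S)=-\sum_{k\ge1}\frac1k|\Tr S^k|^2\le0\qquad\text{if }\spr(S)<1 .
\]
For the lower bound we smear out the eigenvalues, as is customary for Coulomb gases (compare \cite{BAZ}), and then use a torus symmetry of $g_c$.

Fix $\eta\in(0,1]$ and let $\xi,\xi_1,\dots,\xi_n$ be independent and uniformly distributed in the unit disc. Let $\mu_S$ be the sum of the laws of $\lambda_i+\eta\xi$ for $i=1,\dots,n$. Its density is at most $n/(\pi\eta^2)$. Put
\[
\mathscr U_S(z):=\int\log|1-\bar zx|\,\mu_S(\dd x)=\E_\xi\log\big|\det\big(I-\bar z(S+\eta\xi I)\big)\big|
\]
and
\[
\mathscr E(S):=\frac n{\pi\eta^2}\int_{|z|\le2/\eta}\big(\mathscr U_S(z)\big)_-\,\dd z ,
\]
where $(\,\cdot\,)_-\ge0$ denotes the negative part.

\begin{lemma}\label{lem:smooth}
We have
\[
\int_{\Mat_n}|J|\,g_c\,\dd S\ge\exp\Big(-(3+8c)\eta n^2-n\Big(1+\log\frac{18}{\eta^2}\Big)\Big)\int_{\Mat_n}e^{-\mathscr E}g_c\,\dd S .
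\]
\end{lemma}

\begin{proof}
Suppose that $S$ is changed by at most $\eta$ in operator norm. Then each singular value changes by at most $\eta$, so $\log\det(I+S^*S)$ changes by at most $n\eta$. The matrices $B'$ and $B$ are the diagonal blocks of $(I+H^2)^{-1}=\operatorname{Im}(H-i)^{-1}$, where $H=\left(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right)$. By the resolvent identity they change by at most $\eta$ in norm. In view of \eqref{eq:trace}, $\log g_c$ changes by at most $(3+8c)\eta n^2$.

Now apply \eqref{eq:schur} to $|J|g_c$, translate $\lambda$ to $\lambda':=(\lambda_i+\eta\xi_i)_{i\le n}$ and average over the $\xi_i$. By subharmonicity, $\E\log|\Delta(\lambda')|\ge\log|\Delta(\lambda)|$. Jensen's inequality and a second application of \eqref{eq:schur} give
\[
\int|J|\,g_c\,\dd S\ge e^{-(3+8c)\eta n^2}\int e^{j(S)}g_c(S)\,\dd S,\qquad
j(S):=\sum_{i,k=1}^n\E\log|1-\lambda_i'\overline{\lambda_k'}| .
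\]

The terms of $j(S)$ with $i\ne k$ coincide with the corresponding terms of $\int\mathscr U_S\,\dd\mu_S$. To compare the diagonal terms, let $x,y$ be independent copies of $\lambda_i'$. Since $|1-x\bar y|\le(1+|x|)(1+|y|)$,
\[
\E\log|1-|x|^2|-\E\log|1-x\bar y|\ge\E\log\frac{|1-|x||}{1+|x|}.
\]
For $\delta\le1/2$, the last ratio is at most $\delta$ on an annulus of area $8\pi\delta(1+\delta^2)/(1-\delta^2)^2\le18\pi\delta$. So it is at most $\delta$ with probability at most $18\delta/\eta^2$, and this bound is trivial for $\delta>1/2$. It follows that the right-hand side is at least $-1-\log(18/\eta^2)$. Thus
\[
j(S)\ge\int\mathscr U_S\,\dd\mu_S-n\Big(1+\log\frac{18}{\eta^2}\Big).
\]

Finally, $\E\log|a-\xi|\ge-1/2$ for every $a\in\C$. Hence $\mathscr U_S(z)\ge n(\log(\eta|z|)-1/2)\ge0$ for $|z|\ge2/\eta$. The bound on the density of $\mu_S$ now gives $\int\mathscr U_S\,\dd\mu_S\ge-\mathscr E(S)$.
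\end{proof}

\begin{lemma}\label{lem:torus}
Fix $S\in\Mat_n$ and an orthonormal basis of $\C^n$. Let $W$ be diagonal in this basis, with independent entries uniformly distributed on the unit circle. Then $\E_W\mathscr E(WS)\le4n^{3/2}\eta^{-4}$.
\end{lemma}

\begin{proof}
Fix $z$ and $\xi$ with $\bar z\eta\xi\ne1$, and put
\[
f(W):=\log\big|\det\big((1-\bar z\eta\xi)I-\bar zWS\big)\big| .
\]
The determinant is affine in each diagonal entry of $W$. By subharmonicity in each entry, $\E_Wf\ge f(0)=n\log|1-\bar z\eta\xi|$. Averaging over $\xi$, we obtain $\E_W\mathscr U_{WS}(z)\ge0$.

If $\zeta$ is uniform on the unit circle and $(a,b)\ne(0,0)$, the Fourier series of $\log|a+b\zeta|$ shows that its variance is at most $\frac12\sum_{k\ge1}k^{-2}<1$. By the Efron--Stein inequality, $\operatorname{Var}_Wf\le n$. Consequently,
\[
\E_W\big(\mathscr U_{WS}(z)\big)_-\le\E_W\big|\mathscr U_{WS}(z)-\E_W\mathscr U_{WS}(z)\big|\le\E_\xi\E_W|f-\E_Wf|\le\sqrt n .
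\]
Integration over $|z|\le2/\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step1}]
By Proposition \ref{prop:rep} and the area formula,
\[
4^nZ_n(c)\ge4^{n^2}\int_{\Mat_n}|J|\,g_c\,\dd S .
\]
Write $S=U|S|$. Under Lebesgue measure, $U$ is Haar distributed given $|S|$. Let $W$ be as in Lemma \ref{lem:torus}, for an eigenbasis of $|S|$. Replacing $S$ by $WS$ then preserves Lebesgue measure. It leaves $B$ unchanged and conjugates $B'$ by $W$, which commutes with $B$. Hence $g_c(WS)=g_c(S)$ by \eqref{eq:trace}. Jensen's inequality and Lemma \ref{lem:torus} yield
\[
\int e^{-\mathscr E}g_c\,\dd S=\int\E_W\big[e^{-\mathscr E(WS)}\big]g_c(S)\,\dd S\ge e^{-4n^{3/2}\eta^{-4}}\int g_c\,\dd S .
\]
Combine this with Lemma \ref{lem:smooth} and take $\eta=n^{-1/10}$.
\end{proof}

\section{Step 2 -- Reduction to a differential operator}\label{sec:step2}

Let $\sigma(\dd u):=(1+u)^n\dd u$ on $[-1,1]$, and denote the scalar product of $L^2(\sigma)$ by $\langle\cdot,\cdot\rangle$. For $\tau>0$ consider the operator
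\[
(\mathcal K_\tau\psi)(u):=\int_{-1}^1e^{\tau uv}\psi(v)\,\sigma(\dd v).
\]
Expanding the exponential shows that $\mathcal K_\tau$ is positive, injective and of trace class. By Proposition \ref{prop:osc} it has simple eigenvalues $\gamma_0(\tau)>\gamma_1(\tau)>\cdots>0$. Its real eigenfunctions $\psi_0,\psi_1,\dots$ form an orthonormal basis, they are entire, and $\psi_k$ has $k$ sign changes in $(-1,1)$.

The reduction in the next lemma is the one familiar from matrix models on a circle, see \cite{BK}.

\begin{lemma}\label{lem:product}
There are numbers $b_n$, not depending on $c$, such that for every fixed $c>0$,
\[
\log\widetilde Z_n(c)=b_n-n^2c-\frac{n(n-1)}2\log c+\sum_{k=0}^{n-1}\log\gamma_k(nc)+O(n\log n).
\]
\end{lemma}

\begin{proof}
Under the measure $\det(I+S^*S)^{-3n}\dd S$, the eigenvalues $y_i$ of $S^*S$ have density proportional to $\Delta(y)^2\prod_i(1+y_i)^{-3n}$. So the eigenvalues $u_i=2/(1+y_i)-1$ of $X:=2B-I$ have law proportional to $\Delta(u)^2\sigma^{\otimes n}(\dd u)$. Moreover, $B'=UBU^*$ with an independent Haar unitary $U$, and \eqref{eq:trace} becomes
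\[
\Tr\Phi(S)^*\Phi(S)=n-\Tr(XUXU^*).
\]
Put $\tau=nc$. By \eqref{eq:HCIZ}, $\widetilde Z_n(c)$ equals $e^{-n^2c}c^{-n(n-1)/2}\mathfrak e_n$ up to a factor independent of $c$, where
\[
\mathfrak e_n:=\frac1{n!}\int\det(e^{\tau u_iu_j})\,\sigma^{\otimes n}(\dd u)=\sum_{k_1<\dots<k_n}\gamma_{k_1}\cdots\gamma_{k_n}.
\]
The second equality is Fredholm's expansion. In particular, $\mathfrak e_n\ge\gamma_0\cdots\gamma_{n-1}$.

For the reverse bound, note first that the left-hand side of \eqref{eq:HCIZ} is at least $e^{-\tau n}$. Restricting each $u_i$ to $[\frac{2i-1}{2n},\frac{i}{n}]$, we find $\mathfrak e_n\ge e^{-O(n^2\log n)}$. Let $m:=n^3$. The first $m$ terms of the series of $e^{\tau uv}$ define an operator of rank $m$, and the remaining terms define a positive operator. Therefore, for large $n$,
\[
\sum_{k\ge m}\gamma_k\le2^{n+1}\sum_{j\ge m}\frac{\tau^j}{j!}\le e^{-n^3},\qquad \sum_{k\ge0}\gamma_k\le2^{n+1}e^\tau .
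\]
So the terms of $\mathfrak e_n$ with $k_n\ge m$ contribute at most $e^{-n^3+O(n^2)}\le\mathfrak e_n/2$. It follows that $\mathfrak e_n\le2m^n\gamma_0\cdots\gamma_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:derivative}
For every $k$,
\[
\frac{\dd}{\dd\tau}\log\gamma_k(\tau)=\int_{-1}^1\Big(u+\frac1{2\tau}\Big(n\,\frac{1-u}{1+u}-1\Big)\Big)\psi_k(u)^2\,\sigma(\dd u).
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Since $\gamma$ is simple, it is differentiable and $\gamma'=\langle u\psi,\mathcal K_\tau(u\psi)\rangle$. Differentiating the eigenvalue equation in $u$ gives $\gamma\psi'=\tau\mathcal K_\tau(u\psi)$. Pairing this with $u\psi$ and with $\psi$, we get
\[
\frac{\gamma'}{\gamma}=\frac1\tau\langle u\psi,\psi'\rangle,\qquad\langle\psi,\psi'\rangle=\tau\langle u\psi,\psi\rangle .
\]
An integration by parts, without boundary terms, shows that
\[
\langle(1-u)\psi,\psi'\rangle=-\frac12\int\Big(n\,\frac{1-u}{1+u}-1\Big)\psi^2\,\dd\sigma .
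\]
Subtracting this from $\langle\psi,\psi'\rangle$ proves the claim.
\end{proof}

To find the $\psi_k$ we use a commuting differential operator. This device goes back to Slepian and Pollak \cite{SP}. For the finite Laplace transform see \cite{BG}, and for Jacobi weights compare \cite{MA}. Define
\[
\mathcal L\psi:=-(1-u^2)\psi''+((n+2)u-n)\psi'-(\tau^2u^2+n\tau u)\psi .
\]
The first two terms form the Jacobi operator of $\sigma$, whose eigenvalues are $k(k+n+1)$, and the last term is bounded. Thus $\mathcal L$ is symmetric on $C^\infty[-1,1]$ and essentially self-adjoint on the polynomials.

\begin{lemma}\label{lem:commute}
We have $\mathcal L\psi_k=\Lambda_k\psi_k$ with $\Lambda_0<\Lambda_1<\cdots$.
\end{lemma}

\begin{proof}
Applying $\mathcal L$ in the variable $u$ gives
\[
\mathcal L_ue^{\tau uv}=\big(\tau^2(u^2v^2-u^2-v^2)+(n+2)\tau uv-n\tau(u+v)\big)e^{\tau uv},
\]
which is symmetric in $u$ and $v$. Hence $\mathcal L\mathcal K_\tau\psi=\mathcal K_\tau\mathcal L\psi$ for smooth $\psi$. As $\gamma_k$ is simple, $\psi_k$ is an eigenfunction of $\mathcal L$. In particular its zeros in $(-1,1)$ are simple, so there are exactly $k$ of them.

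The ordering follows from Sturm's argument. With $p(u):=(1-u^2)(1+u)^n$, which vanishes at $\pm1$, we have
\[
(\Lambda_j-\Lambda_k)\int_a^b\psi_j\psi_k\,\dd\sigma=\big[p\,(\psi_j\psi_k'-\psi_k\psi_j')\big]_a^b .
\]
If $\Lambda_j=\Lambda_k$, the Wronskian vanishes and $j=k$. If $\Lambda_j>\Lambda_k$, the identity forces $\psi_j$ to vanish inside each of the $k+1$ nodal intervals of $\psi_k$. Hence $j>k$.
\end{proof}

\section{Step 3 -- The semiclassical limit}\label{sec:step3}

From now on $\tau=nc$. Define the probability measure
\[
\nu_{n,c}(\dd u):=\frac1n\sum_{k=0}^{n-1}\psi_k(u)^2\,\sigma(\dd u).
\]

\begin{lemma}\label{lem:weyl}
Let $f$ be continuous on $(-1,1]$ with $(1+u)f(u)$ bounded. Then, for every $c>0$,
\[
\lim_{n\to\infty}\int f\,\dd\nu_{n,c}=\int_{-1}^1f(u)\rho_c(u)\,\dd u .
\]
The integrals on the left are bounded uniformly in $n$ and locally uniformly in $c$.
\end{lemma}

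\begin{proof}
For smooth $\psi$ put $\varphi:=(1+u)^{n/2}\psi$. An integration by parts gives
\begin{equation}\label{eq:form}
\langle\mathcal L\psi,\psi\rangle+\frac n2\langle\psi,\psi\rangle=q_{V_c}[\varphi],\qquad
q_V[\varphi]:=\int_{-1}^1\big((1-u^2)|\varphi'|^2+n^2V|\varphi|^2\big)\,\dd u .
\end{equation}
By the min-max principle, $\Lambda_k\le k(k+n+1)+n^2(c^2+c)$. Hence \eqref{eq:form} bounds $\int V_c\,\dd\nu_{n,c}$ from above, and with it $\int(1+u)^{-1}\dd\nu_{n,c}$. This proves the last assertion.

Let $V:=V_c+\eps f$, where $|\eps|$ is so small that $(1+u)V(u)$ is bounded away from zero and positive near $-1$. For fixed $n$, all these forms $q_V$ are closed in $L^2(\dd u)$ on one and the same domain, namely the closure of $(1+u)^{n/2}$ times the polynomials. This domain contains all smooth functions with compact support in $(-1,1)$. Let $n^2e_k(V)$, $k\ge0$, be the eigenvalues of $q_V$ in increasing order. We claim that, for every $E\in\R$,
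\begin{equation}\label{eq:count}
\frac1n\#\{k:e_k(V)\le E\}\longrightarrow N_V(E):=\frac1\pi\int_{-1}^1\sqrt{\frac{(E-V(u))_+}{1-u^2}}\,\dd u .
\end{equation}

This follows from Dirichlet--Neumann bracketing. Partition $[-1+\delta,1-\delta]$ into short intervals, and on each of them replace $1-u^2$ and $V$ by their minima or maxima. The eigenvalues of the resulting forms are explicit. As $n\to\infty$ they give upper and lower Riemann sums for the part of $N_V(E)$ over $[-1+\delta,1-\delta]$.

It remains to bound the Neumann counts of the two end intervals. On $(-1,-1+\delta]$ we have $V>E$ if $\delta$ is small, so this interval contributes nothing. On $[1-\delta,1]$ substitute $u=1-\delta y$ and use $1-u^2\ge\delta y(1-y)$. The form $\int_0^1y(1-y)|\varphi'|^2\dd y$ has the Legendre eigenvalues $k(k+1)$. So this interval contributes at most $1+n\sqrt{\delta(E-\min V)_+}$ eigenvalues. Refining the partition and letting $\delta\downarrow0$ proves \eqref{eq:count}.

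Since all $e_k(V)$ are at least $\min V$, it follows from \eqref{eq:count} that
\[
\frac1n\sum_{k=0}^{n-1}e_k(V)\longrightarrow\mathscr F(V):=\max_{E\in\R}\Big(E-\frac2{3\pi}\int_{-1}^1\frac{(E-V(u))_+^{3/2}}{\sqrt{1-u^2}}\,\dd u\Big).
\]
The maximum is attained only at the solution of $N_V(E)=1$. Therefore $\eps\mapsto\mathscr F(V_c+\eps f)$ is differentiable at $0$, with derivative $\int f\rho_c\,\dd u$.

By Lemma \ref{lem:commute}, the functions $(1+u)^{n/2}\psi_k$ with $k<n$ are the first $n$ eigenfunctions of $q_{V_c}$. Using them as trial functions for $q_{V_c+\eps f}$, we obtain
\[
\frac1n\sum_{k=0}^{n-1}e_k(V_c+\eps f)\le\frac1n\sum_{k=0}^{n-1}e_k(V_c)+\eps\int f\,\dd\nu_{n,c}.
\]
Let $n\to\infty$, and then let $\eps\to0$ from both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p_n(c):=n^{-2}\log\Pro[w(G_n)\le\sqrt c\,]$. By \eqref{eq:PZ}, Proposition \ref{prop:step1} and Lemma \ref{lem:product}, for every fixed $c>0$ we have $p_n(c)=b_n'+h_n(c)+o(1)$. Here $b_n'$ does not depend on $c$, and
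\[
h_n(c):=\log c-c-\frac{n-1}{2n}\log c+\frac1{n^2}\sum_{k=0}^{n-1}\log\gamma_k(nc).
\]
Lemma \ref{lem:derivative} gives
\[
h_n'(c)=\frac1{2c}-1+\int\Big(u+\frac1{2c}\,\frac{1-u}{1+u}\Big)\dd\nu_{n,c}
=\int\Big(\frac1{c(1+u)}-(1-u)\Big)\dd\nu_{n,c}.
\]
By Lemma \ref{lem:weyl} and dominated convergence,
\[
p_n(c_2)-p_n(c_1)\longrightarrow\int_{c_1}^{c_2}\mathscr D(c)\,\dd c\qquad\text{for }0<c_1<c_2 .
\]
If $c_2>2$, then $p_n(c_2)\to0$, because $w(G_n)\to\sqrt2$ almost surely \cite[Theorem 4.2]{CGLZ}. Hence $p_n(t^2)$ converges to $-\int_{t^2}^{c_2}\mathscr D(c)\,\dd c$ for every $c_2>2$. Letting $c_2\downarrow2$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:volume} and the corollaries}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By Proposition \ref{prop:rep},
\begin{equation}\label{eq:volE}
\vol(\W_n)=4^{n^2}\,\mathcal N\;\E\big[J(S)\mathbf 1_{\{\spr(S)<1\}}\big],\qquad
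\mathcal N:=\int_{\Mat_n}\det(I+S^*S)^{-3n}\dd S ,
\end{equation}
where $S$ has density $\mathcal N^{-1}\det(I+S^*S)^{-3n}$. This is an induced spherical ensemble. Its normalization and its eigenvalue law are known \cite{Hua,FF}, and we recall the short computation.

For $M>0$, $a>0$ and $L>m$,
\begin{equation}\label{eq:beta}
\int_{\C^m}(a+v^*M^{-1}v)^{-L}\dd v=\pi^m\frac{\Gamma(L-m)}{\Gamma(L)}\,a^{m-L}\det M .
\end{equation}
If $S=(S',v)$ has last column $v$, then $\det(I+SS^*)=\det(M)(1+v^*M^{-1}v)$ with $M=I+S'S'^*$. Integrating out the columns one at a time gives
\[
\mathcal N=\pi^{n^2}\prod_{k=0}^{n-1}\frac{(n+k)!}{(2n+k)!}.
\]
Similarly, for a triangular $(k\times k)$-matrix $T_k=\left(\begin{smallmatrix}T&v\\0&\lambda_k\end{smallmatrix}\right)$ we have
\[
\det(I+T_k^*T_k)=\det(I+TT^*)\big(1+|\lambda_k|^2+v^*(I+TT^*)^{-1}v\big).
\]
Use \eqref{eq:schur}, and then \eqref{eq:beta} with $m=k-1$ and $L=2n+k$, for $k=n,\dots,2$. This shows that the eigenvalues of $S$ have density
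\[
\frac{|\Delta(\lambda)|^2\prod_i\varpi(\lambda_i)}{n!\,M_0\cdots M_{n-1}},\qquad
\varpi(\lambda):=(1+|\lambda|^2)^{-2n-1},\qquad M_k:=\int_\C|\lambda|^{2k}\varpi(\lambda)\,\dd\lambda .
\]

We now argue as Ginibre \cite{Gin} did for quaternion matrices. Consider the Vandermonde determinant of the $2n$ points $\lambda_i$ and $1/\bar\lambda_i$. Clearing denominators, we see that $|\Delta(\lambda)|^2J(S)$ equals, up to a fixed sign, the determinant with the $2n$ columns
\[
(\lambda_i^k)_{k=0}^{2n-1},\qquad(\bar\lambda_i^{\,2n-1-k})_{k=0}^{2n-1},\qquad i=1,\dots,n .
\]
Expand this determinant and integrate it against $\prod_i\varpi(\lambda_i)$ over the unit polydisc. By rotational symmetry, a term survives only if for each $i$ the two columns belonging to $\lambda_i$ use a pair of rows $\{k,2n-1-k\}$. Permuting these pairs does not change the sign of the term, while a swap inside a pair does. With $m_k:=\int_{|\lambda|<1}|\lambda|^{2k}\varpi(\lambda)\,\dd\lambda$ we obtain
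\[
\E\big[J(S)\mathbf 1_{\{\spr(S)<1\}}\big]=\prod_{k=0}^{n-1}\frac{m_k-m_{2n-1-k}}{M_k}.
\]
The overall sign is correct because both sides are positive.

The substitution $y=|\lambda|^2/(1+|\lambda|^2)$ turns $|\lambda|^{2k}\varpi(\lambda)\dd\lambda$ into $\pi y^k(1-y)^{2n-1-k}\dd y$, and the unit disc into $y<1/2$. Hence $M_k=M_{2n-1-k}$ and $m_k/M_k=\Pro[N\ge k+1]$, where $N$ is binomial with parameters $2n$ and $1/2$. Therefore
\[
\frac{m_k-m_{2n-1-k}}{M_k}=\Pro\big[|N-n|\le n-1-k\big]=4^{-n}\sum_{|j|\le n-1-k}\binom{2n}{n+j}.
\]
Inserting this into \eqref{eq:volE} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
Each binomial sum in Theorem \ref{thm:volume} lies between $4^n/(2n+1)$ and $4^n$. Let $G(x):=\frac12x^2\log x-\frac34x^2$. By Stirling's formula, for $a=0,1$,
\[
\sum_{k=0}^{n-1}\log\frac{(an+k)!}{((a+1)n+k)!}=n^2\big(-\log n+2G(a+1)-G(a)-G(a+2)\big)+O(n\log n).
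\]
The case $a=1$ gives the first claim. The second follows from the case $a=0$ and Hua's formula $\vol(\mathbb B_n)=\pi^{n^2}\prod_{k=0}^{n-1}k!/(n+k)!$, see \cite{Hua}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LLN}]
Put $c=t^2$. Given $w(G_n)\le t$, the matrix $A:=G_n/t$ has density $Z_n(c)^{-1}e^{-nc\Tr A^*A}$ on $\W_n$. By \eqref{eq:PZ} and Theorem \ref{thm:main}, for small $|\eps|$,
\[
\frac1{n^2}\log\E\,e^{-\eps n\Tr A^*A}=\frac1{n^2}\log\frac{Z_n(c+\eps)}{Z_n(c)}\longrightarrow\int_c^{c+\eps}\Big(\mathscr D(s)-\frac1s\Big)\dd s .
\]
The limit is differentiable at $\eps=0$. So the exponential Markov inequality shows that $\frac1n\Tr A^*A\to1/c-\mathscr D(c)$ in probability.
\end{proof}

\section{Proof of Theorem \ref{thm:ends}}\label{sec:ends}

On $\W_n$ we have $0\le\Tr A^*A\le4n$, so that $e^{-4cn^2}\vol(\W_n)\le Z_n(c)\le\vol(\W_n)$. Part (b) now follows from \eqref{eq:PZ} and Corollary \ref{cor:ratio}. The rest of this section is devoted to part (a).

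\subsection{A family of elliptic integrals}

For $\beta\in\R$, the cubic $s^3+s+\beta$ has one real root $s_0$ and two non-real roots. Join the non-real roots by a symmetric arc which crosses the real axis once, to the left of $s_0$. Let $\phi$ be the branch of $\sqrt{-(s^3+s+\beta)}$ that is analytic off this arc and off $[s_0,\infty)$, and negative for large negative $s$. On $(s_0,\infty)$, its boundary values from above and below are $\mp i\sqrt{s^3+s+\beta}$. Let $\Gamma$ be a positively oriented loop around the arc, and put
\[
\Omega_j(\beta):=\frac1{2\pi i}\oint_\Gamma s^j\phi(s)\,\dd s,\qquad
\omega(\beta):=\frac1\pi\int_{s_0}^\infty\frac{\dd s}{\sqrt{s^3+s+\beta}} .
\]

\begin{lemma}\label{lem:periods}
The function $\Omega_0$ is strictly decreasing and has a unique zero $\beta_*$. Moreover, $\Omega_1(\beta_*)=\frac1{42}(4+27\beta_*^2)\,\omega(\beta_*)$.
\end{lemma}

\begin{proof}
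Let $\omega_j:=\frac1{2\pi i}\oint_\Gamma s^j\phi^{-1}\dd s$. Deforming $\Gamma$ onto the two sides of $[s_0,\infty)$ gives $\omega_0=\omega$. Hence $\Omega_0'=-\omega/2<0$. By scaling, $\omega(\beta)$ is of order $|\beta|^{-1/6}$ as $\beta\to\pm\infty$, so $\Omega_0$ takes every real value.

Integrating $(s^j\phi)'$ over $\Gamma$ for $j=0,1,2$ yields
\[
3\omega_2+\omega_0=0,\qquad5\omega_3+3\omega_1+2\beta\omega_0=0,\qquad7\omega_4+5\omega_2+4\beta\omega_1=0 .
\]
Since $\Omega_j=-(\omega_{j+3}+\omega_{j+1}+\beta\omega_j)$, we get
\[
\Omega_0=-\tfrac15(2\omega_1+3\beta\omega),\qquad\Omega_1=\tfrac2{21}\omega-\tfrac37\beta\omega_1 .
\]
At $\beta_*$ the first identity gives $\omega_1=-\frac32\beta_*\omega$, and the claim follows from the second.
\end{proof}

The constant in Theorem \ref{thm:ends} is
\begin{equation}\label{eq:kappa}
\kappa:=\Big(\frac32\Big)^{7/4}\frac{(4+27\beta_*^2)\,\omega(\beta_*)}{231\sqrt3}>0 .
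\end{equation}
Numerically, $\beta_*\approx0.35$ and $\kappa\approx0.046$; these values are not used.

\subsection{Expansion at the critical point}

Substitute $x=c(1+u)$ and put $\ell:=E_c+(c-\frac12)^2$. Then $E_c-V_c(u)=Q(x)/x$, where
\[
Q(x):=x^3-(2c-1)x^2+\ell x-\frac c2 .
\]
For a function $H$ write
\[
\mathscr M_H(c,\ell):=\frac1\pi\int_0^{2c}H(x)\frac{\sqrt{Q(x)_+}}{x\sqrt{2c-x}}\,\dd x .
\]
By \eqref{eq:rho} and \eqref{eq:rate}, $\ell$ is determined by $\mathscr M_1(c,\ell)=1$, and $\mathscr D(c)=\mathscr M_h(c,\ell)$ with $h(x):=1/x-2+x/c$.

For the moment we regard $\ell$ as a free parameter. Write $c=2-\frac23r^2$ with small $r>0$, and parametrize $\ell$ by $\beta:=r^{-3}Q(1)$. A direct computation gives
\begin{equation}\label{eq:scaling}
Q(1+rs)=r^3(s^3+s+\beta)+r^4\big(\tfrac43s^2+\beta s\big).
\end{equation}
Let $\beta$ stay in a small neighborhood of $\beta_*$. For small $r$, the cubic $Q$ then has one real root $a$ and two non-real roots, all within $O(r)$ of $1$. Join the non-real roots by an arc inside the loop $\Gamma_r:=1+r\Gamma$, crossing the real axis once, to the left of $a$. Let
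\[
F(x):=\frac1x\sqrt{\frac{Q(x)}{x-2c}}
\]
be the branch which is analytic off this arc, off $[a,2c]$ and off $0$, and tends to $1$ at infinity. On the real axis, $xF(x)$ is negative to the left of the arc. On $(a,2c)$, the boundary values of $F$ from above and below are $\mp i\sqrt{Q(x)}/(x\sqrt{2c-x})$. With $\alpha:=\ell/2-1/8$ we have
\begin{align*}
F(x)&=1+\frac1{2x}+\frac{\alpha+c}{x^2}+O(x^{-3})&&\text{as }x\to\infty,\\
F(x)&=-\frac1{2x}+\frac\alpha c+O(x)&&\text{as }x\to0 .
\end{align*}

We evaluate $\mathscr M_H$ as a contour integral of $HF$ around $[a,2c]$. It equals the coefficient of $1/x$ at infinity, minus the residue at $0$, minus the contribution of $\Gamma_r$. For $H=1$ the first two quantities are $1/2$ and $-1/2$. For $H=h$ both are equal to $1+\alpha/c$. Thus
\begin{equation}\label{eq:contour}
\mathscr M_1=1-\frac1{2\pi i}\oint_{\Gamma_r}F\,\dd x,\qquad
\mathscr M_h=-\frac1{2\pi i}\oint_{\Gamma_r}hF\,\dd x .
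\end{equation}

By \eqref{eq:scaling}, $F(1+rs)=r^{3/2}(\phi(s)/\sqrt3+o(1))$ as $r\downarrow0$, uniformly in $s\in\Gamma$ and $\beta$. Hence
\[
\mathscr M_1=1-\frac{r^{5/2}}{\sqrt3}\big(\Omega_0(\beta)+o(1)\big).
\]
Now $\mathscr M_1$ is non-decreasing in $\ell$, and $\Omega_0$ changes sign at $\beta_*$. So the value of $\beta$ for which $\mathscr M_1=1$ converges to $\beta_*$ as $r\downarrow0$.

For this value, $\oint_{\Gamma_r}F\,\dd x=0$ by \eqref{eq:contour}. We may therefore replace $h$ by $h-h(1)$ in the formula for $\mathscr M_h$. Since $h(1+rs)-h(1)=-rs/2+O(r^2)$ on $\Gamma$, Lemma \ref{lem:periods} gives
\[
\mathscr D(c)=\frac{r^{7/2}}{2\sqrt3}\big(\Omega_1(\beta_*)+o(1)\big)=\Big(\frac{11}4\kappa+o(1)\Big)(2-c)^{7/4}\qquad\text{as }c\uparrow2 .
\]
Integrating from $t^2$ to $2$ proves the expansion in part (a). By Theorem \ref{thm:main}, $\mathscr I$ is non-increasing, so it is positive on all of $(0,\sqrt2)$. \qed

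\end{document}
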